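\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bm}{\mathbf m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Totient values of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are irreducible quadratic polynomials taking infinitely many values in the range of Euler's function. More precisely, we give an explicit integer $H$ with the following property. If $H\mid h$ and $-h$ is not a square, then for large $x$ the number $n^2+h$ is a totient for at least $x/(\log x)^{C}$ integers $n\le x$, where $C$ is absolute. The proof applies the Maynard--Tao sieve to binary quadratic forms of fixed discriminant.
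\end{abstract}

\maketitle

\section{Introduction}

A \emph{totient} is a value of Euler's function $\phi$. Write $\cV$ for the set of totients, and for a polynomial $P$ with integer coefficients put
\[
V_P(x)=\#\{1\le n\le x: P(n)\in\cV\}.
\]
We ask whether $V_P(x)$ can be unbounded when $P$ is irreducible and not linear. Since $p-1\in\cV$ for every prime $p$, Bunyakovsky's conjecture for $P+1$ would give this for many $P$. That conjecture is open for every nonlinear polynomial. As far as we know, its consequence for totients has been open as well, without a single known example.

There are $x/(\log x)^{1+o(1)}$ totients up to $x$, by a theorem of Erd\H os \cite{Erdos} that was made precise by Ford \cite{Ford}. Linear $P$ were studied by Dence and Pomerance \cite{DP}. For $P(n)=n^2$, Pollack and Pomerance \cite{PP} showed that
\[
\frac{x}{(\log x\,\log\log x)^2}\ll V_P(x)\ll \frac{x}{(\log x)^{0.0063}} .
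\]
For irreducible quadratic $P$, Lebowitz-Lockard \cite{LL} obtained the upper bound $V_P(x)\ll x/(\log x)^{0.03}$. Results on primes $n^2+h$ on average over $h$, such as those of \cite{GMPP}, need a range of $h$ that grows with $x$, so they give no lower bound for a fixed polynomial.

Throughout the paper,
\[
k=10^{200},\qquad E=(5k)!,\qquad H=E^{10}.
\]

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $a\ge1$, let $h$ be a multiple of $(a!)^3H$, and suppose that $P(n)=an^2+h$ is irreducible over $\mathbb Q$. Then for all large $x$,
\[
V_P(x)\ge \frac{x}{(\log x)^{C}}.
\]
\end{thm}

In particular, the equation $\phi(m)=n^2+H$ has infinitely many solutions, and $n^2+h$ is infinitely often a totient for a positive proportion of all $h$. In view of \cite{LL}, the bound is best possible apart from the value of $C$.

Some restriction on $h$ is to be expected. A totient congruent to $2$ modulo $4$ has the form $p^j(p-1)$ with $p\equiv3\pmod4$. Thus, for $n\ge1$, the number $n^2+1$ is a totient if and only if $n^2+2$ is prime.

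We deduce Theorem \ref{main} from a result on shifted primes.

\begin{thm}\label{four}
There is an absolute constant $C'$ with the following property. Let $D$ be an integer that is not a square, and let $x$ be large in terms of $D$. Then there is an integer $1\le d<k$ such that, for at least $x/(\log x)^{C'}$ positive integers $n\le x$,
\[
E^4(n^2-DE^2d^2)=(p_1-1)(p_2-1)(p_3-1)(p_4-1)
\]
with distinct primes $p_1,\dots,p_4>\log x$.
\end{thm}

We cannot specify $d$. To remove it we use a rescaling device of Ford and Konyagin \cite[Theorem 2]{FK}, who applied it to differences of two totients.

The proof of Theorem \ref{four} starts from a classical identity. If $Q(x,y)=ax^2+2bxy+cy^2$ has $b^2-ac=D$, and $Q(u;v)$ is the associated bilinear form, then
\begin{equation}\label{gauss}
Q(u)Q(v)=Q(u;v)^2-D\det(u,v)^2 .
\end{equation}
So it would suffice to fix vectors $v_1,\dots,v_k$ and to find many $Q$ for which some two of the numbers $EQ(v_j)+1$ are prime. Conclusions of this shape come from the sieve of Maynard \cite{Maynard} and Tao. However, the sieve would need the roots of $b^2\equiv D$ to be equidistributed, with a power saving, when the modulus runs over shifted primes. We do not have such an estimate.

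Instead, we require $Q(v_j)$ to have a small factor $m_j$ with $Em_j+1$ prime, and we look for primes among the numbers $EQ(v_j)/m_j+1$. Each value of $Q(v_j)/m_j$ then arises in many ways. A variance calculation shows that the total sieve weight attached to such a value, together with a square root of $D$ modulo it, is nearly constant. It then remains only to count the primes. Averaging over a factor of the modulus also underlies the bilinear estimate of Duke, Friedlander and Iwaniec \cite{DFI}. Replacing the primes by a sieve majorant inside a mean square goes back to Hooley \cite{Hooley57}; see also Green and Tao \cite{GT}.

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{four}]
Write $h=-a(a!)^2E^{10}D$. Then $D$ is an integer, and it is not a square because $P$ is irreducible. Apply Theorem \ref{four} with $x/(a!E^4)$ in place of $x$, and put
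\[
s=\frac{a!E^2}{d},\qquad z=\max(a,5k).
\]
The integer $s$ is divisible by $z!$, hence by $\prod_{p\le z}(p-1)$, and $as^2$ has no prime factor exceeding $z$. Therefore
\[
m=as^2\prod_{p\le z}\frac{p}{p-1}
\]
is an integer whose prime factors are exactly the primes up to $z$, and $\phi(m)=as^2$. For each $n$ given by Theorem \ref{four} the primes $p_i$ exceed $z$, so
\[
\phi(mp_1p_2p_3p_4)=as^2E^4(n^2-DE^2d^2)=P(sE^2n).
\]
Since $sE^2n\le x$, the theorem follows with $C=C'+1$.
\end{proof}

\section{Quadratic forms and shifted primes}

From now on $D$ is a fixed nonsquare and $\ell$ denotes a prime. As usual, $\tau(n)$ and $\omega(n)$ count the divisors and the distinct prime factors of $n$. Let $\chi=(\frac{4D}{\cdot})$, a nonprincipal character modulo $4|D|$. Put $r(n)=\sum_{q\mid n}\chi(q)$, and let $\rho(n)$ be the number of solutions of $b^2\equiv D\pmod n$. Then
\begin{equation}\label{rho}
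\rho(n)=\sum_{e^2\mid n}\mu(e)\,r(n/e^2)\qquad\text{when }(n,2D)=1.
\end{equation}

Let $w\ge\max(|D|,5k)$ be large, and put
\[
W=4|D|\prod_{\ell\le w}\ell .
\]
The main variable ($x$, $X$ or $Y$) always tends to infinity with $w$ fixed, and $o(1)$ refers to this limit. We write $U\approx V$ if $\limsup|U/V-1|$, taken in this way, tends to $0$ as $w\to\infty$. Implied constants may depend on $D$ and $w$ unless we say otherwise.

By a \emph{form} $Q=(a,b,c)$ we mean $ax^2+2bxy+cy^2$ with $b^2-ac=D$. For squarefree $q$ coprime to $W$, let $\Omega_q$ be the set of forms with coefficients in $\ZZ/q\ZZ$, and let $\langle\Psi\rangle$ be the average of a function $\Psi$ on $\Omega_q$. Every element of $\Omega_\ell$ represents $1$, so it is equivalent to $(1,0,-D)$. Thus $\SL_2(\ZZ/q\ZZ)$ acts transitively on $\Omega_q$. For $\ell>w$ we have the following facts.
\begin{itemize}
\item[(F1)] Let $u\in\mathbb F_\ell^2$ be nonzero. The number of $Q\in\Omega_\ell$ with $Q(u)=\alpha$ is $\ell$ if $\alpha\ne0$, and $(1+\chi(\ell))\ell$ if $\alpha=0$. In particular $|\Omega_\ell|=\ell(\ell+\chi(\ell))$.
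\item[(F2)] If $u,v\in\mathbb F_\ell^2$ are linearly independent, then at most two $Q\in\Omega_\ell$ have prescribed values of $Q(u)$ and $Q(v)$.
\end{itemize}
For (F1) we may take $u=(1,0)$, and (F2) follows from \eqref{gauss}.

Given integers $a_0,b_0$ and a bounded interval $\cJ$, let $\cF(Y;a_0,b_0,\cJ)$ be the set of forms with $a,b,c\in\ZZ$ and
\[
0<a\le Y,\qquad b/a\in\cJ,\qquad (a,b)\equiv(a_0,b_0)\pmod W .
\]
We always assume that $(a_0,W)=1$ and $\chi(a_0)=1$. Note that $c$ is then also determined modulo $W$. We prove the first lemma by Hooley's method \cite{Hooley63}.

\begin{lem}\label{equi}
Let $q\le Y$ be squarefree and coprime to $W$, and let $\Psi:\Omega_q\to[0,1]$. Then
\[
\sum_{Q\in\cF(Y;a_0,b_0,\cJ)}\Psi(Q)=\kappa|\cJ|Y\langle\Psi\rangle+O_{\cJ}(q^3Y^{4/5}),
\]
where $\kappa=2W^{-2}\prod_{\ell>w}(1+\chi(\ell)/\ell)\approx 2W^{-2}$.
\end{lem}

\begin{proof}
There are finitely many $\SL_2(\ZZ)$-classes of forms. Let $Q_1=(a_1,b_1,c_1)$ represent one that is not negative definite. The proper automorphs of $Q_1$ act freely on the region $0<Q_1(x,y)\le1$. As a fundamental domain we may take a bounded elliptic or hyperbolic sector $\cR$, on which $Q_1(x,y)\asymp x^2+y^2$. Every form $(a,b,c)$ in the class with $0<a\le Y$ equals $Q_1\circ g$ for exactly one
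\[
g=\begin{pmatrix}x&u\\ y&v\end{pmatrix}\in\SL_2(\ZZ),\qquad (x,y)\in\sqrt Y\,\cR .
\]
Put $N=qW$ and fix $g_0\in\SL_2(\ZZ)$, with entries $x_0,u_0,y_0,v_0$. Let $Z(g_0)$ be the number of these $g$ with $g\equiv g_0\pmod N$ and $b/a\in\cJ$.

Those with $x=0$ contribute $O(1)$. Fix $x\neq0$ with $x\equiv x_0\pmod N$. Since
\[
xb/a-u=(b_1x+c_1y)/a=O(1),
\]
the condition $b/a\in\cJ$ confines $u$ to an interval whose endpoints are within $O(1)$ of those of $x\cJ$. Write $y=y_0+Ny'$, $u=u_0+Nu'$ and $n_0=(xv_0-y_0u_0-1)/N$. A suitable entry $v$ exists if and only if $(x,y)=1$ and
\[
u'\equiv\gamma(y'):=(n_0-u_0y')\,\overline y\pmod x .
\]
Factor $|x|=x_1x_2$, where $(x_2,N)=1$ and every prime factor of $x_1$ divides $N$. Modulo $x_2$ we have $\gamma(y')\equiv-\overline N(u_0+\overline y)$. Weil's bound for Kloosterman sums modulo $x_2$ and the trivial bound modulo $x_1$ give
\[
\bigg|\sum_{\substack{y'\bmod x\\ (x,y)=1}}e^{2\pi i(h\gamma(y')+h'y')/x}\bigg|\le \tau(x_2)\,(h,x_2)^{1/2}\,x_1x_2^{1/2}.
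\]

The variable $y'$ runs over $O(1)$ intervals of length $O(\sqrt Y)$. The range of $u'$ lies between two intervals that are independent of $y'$ and have length $|\cJ||x|/N+O(1)$. We complete the sums over $y'$ and $u'$ modulo $x$, the frequency $h=0$ giving the main term. As $|x|\ll\sqrt Y$, the contribution of $x$ to $Z(g_0)$ is
\[
\frac{|\cJ|}{N}\,\#\{y\equiv y_0\ (\mathrm{mod}\ N):\gcd(x,y)=1,\ (x,y)\in\sqrt Y\cR\}+O_\eps\big(Y^{1/2+\eps}x_2^{-1/2}\big).
\]
Summed over $x$, the errors total
\[
\ll Y^{3/4+\eps}\prod_{\ell\mid N}(1-\ell^{-1/2})^{-1}\ll Y^{4/5}.
\]
By M\"obius inversion, the number of primitive points of $\sqrt Y\cR$ congruent to $(x_0,y_0)$ modulo $N$ is
\[
\operatorname{area}(\cR)\frac{Y}{N^2}\prod_{\ell\nmid N}(1-\ell^{-2})+O(\sqrt Y\log Y).
\]
Hence
\[
Z(g_0)=\frac{\operatorname{area}(\cR)|\cJ|Y}{\zeta(2)\,|\SL_2(\ZZ/N\ZZ)|}+O(Y^{4/5}).
\]

Now sum over the $O(q^3)$ residues $g_0$ modulo $N$ and over the classes. By the Chinese remainder theorem and transitivity on $\Omega_q$, we obtain the stated formula with some constant $\kappa$ that is independent of $q$, $\Psi$ and $\cJ$.

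To evaluate $\kappa$, take $q=1$, $\Psi=1$ and $\cJ=[0,W)$. The sum is then $\sum\rho(a)$ over $a\le Y$ with $a\equiv a_0\pmod W$. If $\chi(n)=1$, complementary divisors of $n$ give the same value of $\chi$. So in any reduced class modulo $W$ on which $\chi=1$, the hyperbola method gives
\[
\sum_{n\le Y} r(n)=\frac{2Y}{W}\sum_{(e,W)=1}\frac{\chi(e)}e+O(\sqrt Y).
\]
The value of $\kappa$ now follows from \eqref{rho}.
\end{proof}

Next we need a variant of the asymptotic formula of Hooley \cite{Hooley57} and Linnik for primes of the form $x^2+y^2+1$. We derive it from a special case of a theorem of Assing, Blomer and Li \cite[Theorem 2.1]{ABL}. This states that there is a constant $\delta\in(0,\frac14)$ such that, for all $A,B>0$,
\begin{equation}\label{abl}
\sum_{\substack{q\le z\\ q\equiv c_0\,(c)}}\bigg(\sum_{\substack{n\le x\\ n\equiv1\,(q)\\ n\equiv d_0\,(d)}}\Lambda(n)-\frac1{\phi(qd)}\sum_{\substack{n\le x\\ (n,qd)=1}}\Lambda(n)\bigg)\ll_{A,B}\frac{x}{(\log x)^A}.
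\end{equation}
Here $z\le x^{1/2+\delta}$, $c,d\le(\log x)^B$, every prime factor of $d$ divides $c$, and $(c_0,c)=(d_0,d)=1$.

\begin{lem}\label{linnik}
Let $A,B>0$. Let $g,U\le(\log x)^B$ be positive integers such that $W\mid U$ and every prime factor of $g$ divides $U$. Suppose that $\chi(n_0)=1$ and $(n_0(gn_0+1),U)=1$. Then
\[
\sum_{\substack{n\le x\\ n\equiv n_0\,(U)}}r(n)\Lambda(gn+1)=\frac{2x\,\fS(U)}{\phi(U)}+O_{A,B}\Big(\frac{x}{(\log x)^A}\Big),
\]
where
\[
\fS(U)=\sum_{(q,U)=1}\frac{\chi(q)}{\phi(q)}=\prod_{\ell\nmid U}\Big(1+\frac{\chi(\ell)\ell}{(\ell-1)(\ell-\chi(\ell))}\Big).
\]
\end{lem}

\begin{proof}
Put $z=x^{1/2+\delta}$. Since $\chi(n)=1$,
\[
r(n)=\sum_{q\mid n,\ q\le z}\chi(q)+\sum_{q\mid n,\ qz<n}\chi(q).
\]
Only $q$ coprime to $U$ occur. The conditions on $n$ say that $gn+1$ is congruent to $1$ modulo $q$ and to $gn_0+1$ modulo $gU$. For the first sum we use \eqref{abl}, with $c=U$ and $d=gU$, and the prime number theorem. For the second we use the Bombieri--Vinogradov theorem. As $\phi(gU)=g\phi(U)$, the result is
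\[
\frac1{\phi(U)}\bigg(\sum_{\substack{q\le z\\ (q,U)=1}}\frac{\chi(q)\,x}{\phi(q)}+\sum_{\substack{q<x/z\\ (q,U)=1}}\frac{\chi(q)(x-qz)}{\phi(q)}\bigg)+O\Big(\frac{x}{(\log x)^A}\Big).
\]
From $q/\phi(q)=\sum_{e\mid q}\mu^2(e)/\phi(e)$ we get
\[
\sum_{q\le y,\ (q,U)=1}\chi(q)\frac{q}{\phi(q)}\ll U\log 2y,
\]
and the lemma follows by partial summation.
\end{proof}

Call $n_0$ \emph{suitable} if $\chi(n_0)=1$ and $(n_0(En_0+1),W)=1$. Let $\cA(n_0)$ be the set of squarefree positive integers $n\equiv n_0\pmod W$ for which $En+1$ is prime.

\begin{lem}\label{primes}
Let $n_0$ be suitable. Then
\begin{equation}\label{count}
\sum_{n\le x,\ n\in\cA(n_0)}\rho(n)\approx\frac{2x}{\phi(W)\log x}.
\end{equation}
Moreover, let $w$ be large and let $x$ be large in terms of $w$. Choose $m\in\cA(n_0)\cap(x,2x]$ at random, with probability proportional to $\rho(m)$. Then for every squarefree $d$,
\begin{equation}\label{spread1}
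\PP(d\mid m)\le\frac{12^{\omega(d)}}{d}\min\big(d^{1/10},(\log x)^3\big).
\end{equation}
\end{lem}

\begin{proof}
For $(d,W)=1$, let $\Sigma_d(x)$ be the sum of $r(n)\Lambda(En+1)$ over those $n\le x$ with $n\equiv n_0\pmod W$, $d\mid n$ and $(d,n/d)=1$. Since $\fS(W)\approx1$, Lemma \ref{linnik} gives $\Sigma_1(x)\approx2x/\phi(W)$.

If $\chi(d)=-1$, then $r(d)=0$ and $\Sigma_d(x)=0$. Otherwise, for $d\le(\log x)^{30}$, we apply Lemma \ref{linnik} with $g=Ed$ and $U=Wd$ to each of the $\phi(d)$ possible classes of $n/d$. As $\fS(Wd)\le2^{\omega(d)}\fS(W)$, we find that
\begin{equation}\label{small}
\Sigma_d(x)\le(1+o(1))\frac{\tau(d)2^{\omega(d)}}{d}\,\Sigma_1(x)\qquad(d\le(\log x)^{30}).
\end{equation}
For every $d$ we have trivially
\begin{equation}\label{large}
\Sigma_d(x)\ll\frac{\tau(d)}{d}\,x(\log x)^2 .
\end{equation}

Sum these bounds over $d=\ell^j$ with $\ell>w$ and $j\ge2$. This shows that the $n$ which are not squarefree contribute a proportion $O(1/w)+o(1)$ of $\Sigma_1(x)$, with an absolute implied constant. The $n$ for which $En+1$ is a proper prime power are negligible, and so are those below $x/(\log x)^3$. For the remaining terms, $r(n)=\rho(n)$ and $\Lambda(En+1)\sim\log x$. This proves \eqref{count}.

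Now let $d>1$ be squarefree. We may assume that $(d,W)=1$. If $d\le(\log x)^{30}$, then \eqref{count} and \eqref{small} give $\PP(d\mid m)\le3\cdot4^{\omega(d)}/d$. For larger $d$, \eqref{count} and \eqref{large} give $\PP(d\mid m)\le\tau(d)(\log x)^3/d$, and here $(\log x)^3\le d^{1/10}$.
\end{proof}

\section{Sieve weights}

Let $X$ be large, and put
\[
R=X^{1/125},\qquad L=\frac{\phi(W)}{W}\log R .
\]
Let $f$ be a fixed smooth real function on $[0,\infty)^K$, supported on the points with all $t_j\le1$ and $t_1+\dots+t_K\le3$. Write
\[
I(f)=\int_{[0,\infty)^K}(\partial_1\cdots\partial_Kf)^2 .
\]
Suppose that for each $\ell>w$ we are given sets $A_{\ell,1},\dots,A_{\ell,K}\subseteq\Omega_\ell$. The associated \emph{sieve sum} is
\[
\lambda(Q)=\sum_{d_1,\dots,d_K}\mu(d_1)\cdots\mu(d_K)\,f\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_K}{\log R}\Big),
\]
where $d_j$ runs over the squarefree integers coprime to $W$ such that $Q\in A_{\ell,j}$ for all $\ell\mid d_j$. A product of sieve sums is the sieve sum associated with the tensor product of the functions and the combined list of sets.

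We also allow a weight $\Xi(Q)=\prod_{\ell>w}\Xi_\ell(Q)$, where $\Xi_\ell:\Omega_\ell\to[0,\infty)$. We assume that $\Xi_\ell=1$ unless $\ell$ divides a certain integer $q_0$, and that $q_0$ and $\max\Xi$ are bounded by a fixed power of $\log X$. Put
\[
\eps_\ell=\frac1{\ell^2}+|\langle\Xi_\ell\rangle-1|+\sum_j\Big|\langle\Xi_\ell1_{A_{\ell,j}}\rangle-\frac1\ell\Big|+\sum_{j<j'}\langle\Xi_\ell1_{A_{\ell,j}\cap A_{\ell,j'}}\rangle .
\]
The next lemma follows the Fourier calculation in \cite{polymath}, while keeping track of the primes at which $\eps_\ell$ is large.

\begin{lem}\label{sieve}
Let $\cF=\cF(Y;a_0,b_0,\cJ)$, where $\cJ$ is fixed and of positive length, and $X^{1-o(1)}\le Y\le X$. Then
\[
\sum_{Q\in\cF}\Xi(Q)\lambda(Q)^2=\frac{\kappa|\cJ|Y}{L^K}\Big(I(f)+o(1)+O(\Pi-1)\Big),
\]
where $\Pi=\prod_{w<\ell\le R}(1+C_f\eps_\ell)$. The constant $C_f$ and the implied constant depend only on $f$. The term $o(1)$ is uniform in the sets $A_{\ell,j}$ and the weight $\Xi$.
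\end{lem}

\begin{proof}
Expanding the square gives at most $R^6X^{o(1)}$ terms. Each depends only on $Q$ modulo a squarefree number at most $q_0R^6$. By Lemma \ref{equi}, the sum equals
\[
\kappa|\cJ|Y\langle\Xi\lambda^2\rangle+O(R^{24}X^{4/5+o(1)}).
\]
The error is $X^{124/125+o(1)}$, which is acceptable.

Extend $f$ to a smooth compactly supported function on $\mathbb R^K$. By Fourier inversion,
\begin{equation}\label{fourier}
f(t)=\int_{\mathbb R^K}\widehat f(\xi)\prod_je^{-(1+i\xi_j)t_j}\,d\xi
\end{equation}
for a rapidly decreasing function $\widehat f$. Put $z_j=(1+i\xi_j)/\log R$ and $z_j'=(1+i\xi_j')/\log R$. The Chinese remainder theorem gives
\begin{equation}\label{euler}
\langle\Xi\lambda^2\rangle=\iint\widehat f(\xi)\widehat f(\xi')\prod_{w<\ell\le R}Z_\ell\;d\xi\,d\xi',
\end{equation}
where
\[
Z_\ell=\Big\langle\Xi_\ell\prod_j(1-c_j1_{A_{\ell,j}})\Big\rangle,\qquad c_j=\ell^{-z_j}+\ell^{-z_j'}-\ell^{-z_j-z_j'} .
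\]
Since $|c_j|\le3$, we have $Z_\ell=1-\ell^{-1}\sum_jc_j+O_K(\eps_\ell)$. Hence
\[
Z_\ell=Z_\ell^0\,(1+O_K(\eps_\ell)),\qquad Z_\ell^0=\prod_j\frac{(1-\ell^{-1-z_j})(1-\ell^{-1-z_j'})}{1-\ell^{-1-z_j-z_j'}} .
\]

We may insert the absolutely convergent product $\prod_{\ell>R}Z_\ell^0$ into \eqref{euler} without changing the integral. Indeed, by \eqref{fourier}, each new term involves a value of $f$ at a point of $[0,\infty)^K$ with a coordinate exceeding $1$. The product in \eqref{euler} then becomes $Z\cdot(1+O(\Pi-1))$, where $Z=\prod_{\ell>w}Z_\ell^0$.

Always $Z\ll(\log R)^{3K}$, so the range where $|\xi|+|\xi'|>\sqrt{\log R}$ contributes $o(L^{-K}\Pi)$. In the remaining range, the pole of $\zeta$ at $1$ gives
\[
Z=\frac{1+o(1)}{L^K}\prod_j\frac{(1+i\xi_j)(1+i\xi_j')}{2+i\xi_j+i\xi_j'} .
\]
The integral of the last product against $|\widehat f(\xi)\widehat f(\xi')|$ is $O_f(1)$. Its integral against $\widehat f(\xi)\widehat f(\xi')$ over all $\xi,\xi'$ is $I(f)$, as one sees by differentiating \eqref{fourier}, squaring and integrating.
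\end{proof}

We use Maynard's choice of function \cite{Maynard}, with explicit constants.

\begin{lem}\label{maynard}
There is a smooth function $f$ on $[0,\infty)^k$, supported on $t_1+\dots+t_k\le1$, whose restrictions $f_i$ to the hyperplanes $t_i=0$ satisfy $I(f_i)>0$ and
\[
\sum_{i=1}^kI(f_i)>390\,I(f)>0 .
\]
\end{lem}

\begin{proof}
Let $T_0=(e^{400}-1)/400<10^{174}$. Put $g(t)=1/(1+400t)$ on $[0,T_0]$ and $g(t)=0$ elsewhere. Then $\int g=1$ and $\gamma:=\int g^2=(1-e^{-400})/400$. Let $U_1,U_2,\dots$ be independent random variables with density $g^2/\gamma$. Each has mean $(1-\gamma)/(400\gamma)<0.998$ and variance at most $T_0$. By Chebyshev's inequality,
\[
\PP(U_1+\dots+U_{k-1}\le k-T_0)\ge1-10^6T_0/k>0.99 .
\]
Let $F(t)=\prod_jg(kt_j)$ on the simplex $t_1+\dots+t_k\le1$, and $F(t)=0$ elsewhere. Then $\int F^2\le(\gamma/k)^k$, while for each $i$,
\[
\int\Big(\int F\,dt_i\Big)^2\prod_{j\ne i}dt_j\ge\frac{0.99}{k^2}\Big(\frac\gamma k\Big)^{k-1}>\frac{396}{k}\int F^2 .
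\]
Both sides are continuous in the $L^2$ norm on the simplex. So the strict inequality persists for a smooth approximation $\widetilde F$ supported inside the simplex. Take $f(t)=\int_{t_1}^\infty\cdots\int_{t_k}^\infty\widetilde F$.
\end{proof}

\section{Products of four shifted primes: proof of Theorem \ref{four}}

Fix $f$ as in Lemma \ref{maynard}, and put
\[
v_j=(1,Ej)\quad(0\le j\le k),\qquad \eta=\frac1{100Ek},\qquad M=(\log X)^{C_0}.
\]
Here $C_0\ge2$ is an absolute constant, to be chosen in the proof of Lemma \ref{moments}. We first deal with the primes up to $w$.

\begin{lem}\label{local}
There are a suitable integer $m_*$ and a form $Q_*=(a_*,b_*,c_*)$ over $\ZZ$ such that the class $Q_*(v_j)\overline{m_*}\pmod W$ is suitable for each $0\le j\le k$.
\end{lem}

\begin{proof}
Take $m_*$ to be a square that is congruent to $1$ modulo each $\ell\mid E$, and to $1$ or $4$ modulo each other $\ell\le w$, chosen so that $\ell\nmid Em_*+1$. Take $Q_*=(1,0,-D)\circ g$, where $g\in\SL_2(\ZZ)$ is specified modulo each $\ell\le w$ as follows.

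If $\ell\mid E$, let $g$ be the identity modulo $\ell$, so that $Q_*(v_j)\equiv1$ for all $j$. Otherwise $\ell>5k$. For random $g\in\SL_2(\mathbb F_\ell)$ the vector $gv_j$ is uniform among the nonzero vectors, and $x^2-Dy^2$ takes each value at most $2\ell$ times. So the probability that some $Q_*(v_j)$ is congruent to $0$ or $-m_*\overline E$ is at most $4(k+1)\ell/(\ell^2-1)<1$. Choose $g$ modulo $\ell$ so that this does not happen.

Finally, $\chi(x^2-Dy^2)=1$ whenever $x^2-Dy^2$ is coprime to $2D$.
\end{proof}

Let $\cF=\cF(X;a_*,b_*,[-\eta,\eta])$. Choose $m_1,\dots,m_k\in\cA(m_*)\cap(M,2M]$ independently as in Lemma \ref{primes}, and condition on their being pairwise coprime. By \eqref{spread1}, this event has probability at least $\frac12$ when $w$ is large. Write $\bm=(m_1,\dots,m_k)$ and $\fm=m_1\cdots m_k$. Thus $\fm$ is squarefree, and its prime factors satisfy $\ell>w$ and $\chi(\ell)=1$. Summing \eqref{spread1} over the factorizations $d=d_1\cdots d_k$, we obtain for large $X$ and squarefree $d$,
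\begin{equation}\label{spread}
\PP(d\mid\fm)\le\frac{(24k)^{\omega(d)}}{d}\min(d^{1/10},\log X).
\end{equation}

Define
\[
\Xi_\bm(Q)=\prod_{j=1}^k\prod_{\ell\mid m_j}\frac{\ell+1}2\,1_{\ell\mid Q(v_j)} .
\]
By (F1), each local factor has average $1$. Let $\lambda_\bm$ be the sieve sum associated with $f$ and the sets
\[
A_{\ell,j}=\{Q\in\Omega_\ell: EQ(v_j)+m_j=0\}\qquad(\ell\nmid\fm,\ 1\le j\le k),
\]
with $A_{\ell,j}$ empty when $\ell\mid\fm$. Say that an index $1\le i\le k$ is \emph{good} for $(\bm,Q)$ if $m_i\mid Q(v_i)$ and $EQ(v_i)/m_i+1$ is a prime exceeding $\sqrt X$. We shall compare
\[
S_0=\EE\sum_{Q\in\cF}\Xi_\bm(Q)\lambda_\bm(Q)^2
\qquad\text{and}\qquad
S_i=\EE\sum_{\substack{Q\in\cF\\ i\text{ good}}}\Xi_\bm(Q)\lambda_\bm(Q)^2 .
\]

The $v_j$ are pairwise independent modulo every $\ell>w$. So (F1) and (F2) give $\eps_\ell\ll\ell^{-2}+\ell^{-1}1_{\ell\mid\fm}$ with an absolute constant. By \eqref{spread}, we have $\EE\,\Pi\approx1$ in Lemma \ref{sieve}. Hence
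\begin{equation}\label{S0}
S_0\approx\frac{4\eta X}{W^2L^k}\,I(f).
\end{equation}

To bound $S_i$ from below, we parametrize $Q$ by a form whose first coefficient is $Q(v_i)/m_i$. Fix $1\le i\le k$, and write $(a_*',b_*',c_*')$ for the form $Q_*(x,y+Eix)$, so that $a_*'=Q_*(v_i)$. Put
\[
Y=\frac{0.45X}{M},\qquad \cF_i=\cF\big(Y;a_*'\overline{m_*},b_*',[0,W)\big).
\]
Let $\cP_i$ be the set of $(a,b,c)\in\cF_i$ such that $a>\sqrt X$, $a$ is squarefree and $Ea+1$ is prime. Each such $a$ occurs $\rho(a)$ times, so \eqref{count} gives
\begin{equation}\label{Pi}
|\cP_i|\approx\frac{2Y}{\phi(W)\log X}.
\end{equation}

Let $t$ be uniformly distributed, independently of $\bm$, over the multiples of $W$ with $|t|\le0.9\eta M$. The number of these is $T\sim1.8\eta M/W$. For $\theta=(\bm,t)$, put
\[
u_i=(t,1),\qquad u_j=\big(m_i+E(j-i)t,\ E(j-i)\big)\quad(1\le j\le k,\ j\ne i),
\]
and
\[
\Xi_\theta(Q_0)=\prod_{j=1}^k\prod_{\ell\mid m_j}\frac{\ell+1}2\,1_{\ell\mid Q_0(u_j)} .
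\]
Let $\lambda_\theta$ be the sieve sum associated with $f_i$ and the sets
\[
\{Q_0\in\Omega_\ell:EQ_0(u_j)+m_im_j=0\}\qquad(\ell\nmid\fm,\ j\ne i),
\]
again with empty sets when $\ell\mid\fm$. Finally, put
\[
G(Q_0)=\EE\;\Xi_\theta(Q_0)\lambda_\theta(Q_0)^2 .
\]

\begin{lem}\label{lift}
For large $X$ we have $S_i\ge T\sum_{Q_0\in\cP_i}G(Q_0)$.
\end{lem}

\begin{proof}
Fix $\bm$. Let $Q_0=(a,b,c)\in\cP_i$ and $t$ be such that $\Xi_\theta(Q_0)\ne0$. Then $m_i\mid Q_0(t,1)$, so
\[
Q'(x,y)=\frac{Q_0(m_ix+ty,\,y)}{m_i}
\]
is the integral form $(am_i,\ at+b,\ Q_0(t,1)/m_i)$. Put $Q(x,y)=Q'(x,y-Eix)$. Since $W\mid t$ and $0\le b<Wa$, the pair $(Q_0,t)$ can be recovered from $Q$.

We check that $Q\in\cF$. The form $Q'$ is congruent to $(a_*',b_*',c_*')$ modulo $W$, so $Q\equiv Q_*\pmod W$. Put $\beta=(at+b)/(am_i)$. Then $|\beta|\le0.9\eta+o(1)$ and $|Ei\beta|\le0.01$. The first two coefficients of $Q$ are
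\[
am_i\big((1-Ei\beta)^2+o(1)\big)\qquad\text{and}\qquad am_i\big(\beta(1-Ei\beta)+o(1)\big).
\]
As $am_i\le0.9X$, the first lies in $(0,X]$. The ratio of the second to the first lies in $[-\eta,\eta]$.

We have $Q(v_i)=am_i$, and $Q(v_j)=Q_0(u_j)/m_i$ for $j\ne i$. Hence $i$ is good for $(\bm,Q)$, and $\Xi_\bm(Q)=\Xi_\theta(Q_0)$. Since $Ea+1$ is a prime exceeding $R$, only terms with $d_i=1$ contribute to $\lambda_\bm(Q)$. So $\lambda_\bm(Q)=\lambda_\theta(Q_0)$. Now sum over $Q_0$ and $t$, and average over $\bm$.
\end{proof}

The main point is that $G$ is nearly constant, even on a set as thin as $\cP_i$. Fix a smooth function $\psi$ on $[0,\infty)$, supported on $[0,1]$, with $\psi(0)=1$. For $Q_0=(a,b,c)\in\cF_i$, put
\[
\nu(Q_0)=\bigg(\sum_{d\mid Ea+1}\mu(d)\,\psi\Big(\frac{\log d}{\log R}\Big)\bigg)^2 .
\]
Then $\nu\ge0$, and $\nu=1$ on $\cP_i$.

\begin{lem}\label{moments}
Let $\Gamma=L^{1-k}I(f_i)$. If $C_0$ is a large enough absolute constant, then
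\[
\sum_{Q_0\in\cF_i}\nu(Q_0)G(Q_0)^s\approx\frac{2Y}{WL}\,I(\psi)\,\Gamma^s\qquad(s=0,1,2).
\]
\end{lem}

\begin{proof}
All implied constants in this proof are absolute and independent of $C_0$. We treat $s=2$. The cases $s=0,1$ follow by the same argument with one or both copies of $\theta$ omitted.

Let $\theta'=(\bm',t')$ be an independent copy of $\theta$, with associated product $\fm'$ and vectors $u_j'$. The sum equals
\[
\EE\sum_{Q_0\in\cF_i}\Xi_\theta\Xi_{\theta'}\cdot\nu\lambda_\theta^2\lambda_{\theta'}^2 .
\]
The function $\nu$ is the square of the sieve sum associated with $\psi$ and the sets $\{EQ_0(u_0)+1=0\}$, where $u_0=(1,0)$. So we may apply Lemma \ref{sieve} with $K=2k-1$, the function $\psi\otimes f_i\otimes f_i$ and the weight $\Xi_\theta\Xi_{\theta'}$. This gives the stated main term, and it remains to show that $\EE\,\Pi\approx1$.

Put
\[
\Delta=\prod_{1\le j,j'\le k}\det(u_j,u'_{j'}),
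\]
and let $\ell>w$. For $j\ge1$, the second coordinates of $u_j$ and $u_j'$ are nonzero modulo $\ell$, so these vectors are independent of $u_0$. For distinct $j,j'\ge1$, the determinant $\det(u_j,u_{j'})$ is $m_i$ times a number coprime to $\ell$, and similarly for $\theta'$. Every nonempty sieving set has the form $\{Q_0(u)=\alpha\}$ with $\alpha\neq0$. We distinguish three cases.

\begin{itemize}
\item[(a)] Suppose that $\ell\nmid\fm\fm'$. Then $\Xi_\ell=1$, and $\eps_\ell\ll1/\ell$ by (F1). If also $\ell\nmid\Delta$, then all the vectors are pairwise independent, and $\eps_\ell\ll1/\ell^2$ by (F1) and (F2).
\item[(b)] Suppose that $\ell$ divides exactly one of $\fm,\fm'$. Then $\langle\Xi_\ell\rangle=1$, and $\Xi_\ell$ is supported on a set $\{Q_0(v)=0\}$. This set meets a sieving set $\{Q_0(u)=\alpha\}$ in at most two points if $u,v$ are independent, and in no point otherwise. So $\eps_\ell\ll1/\ell$.
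\item[(c)] Suppose that $\ell$ divides both $\fm$ and $\fm'$. Then $\eps_\ell\ll1+\langle\Xi_\ell\rangle$. Here $\langle\Xi_\ell\rangle\ll\ell$ by (F1), and if $\ell\nmid\Delta$ then $\langle\Xi_\ell\rangle\ll1$ by (F2).
\end{itemize}
In all cases,
\begin{equation}\label{eps}
\eps_\ell\ll\frac1{\ell^2}+\frac{1_{\ell\mid\fm}+1_{\ell\mid\fm'}+1_{\ell\mid\Delta}}{\ell}+1_{\ell\mid\fm}1_{\ell\mid\fm'}\big(1+\ell\,1_{\ell\mid\Delta}\big).
\end{equation}

Insert \eqref{eps} into $\Pi$ and multiply out. We obtain a linear combination, with nonnegative coefficients, of indicator functions of events
\[
d_1\mid\fm,\qquad d_2\mid\fm',\qquad d_3\mid\Delta,
\]
where $d_1,d_2,d_3$ are squarefree and composed of primes in $(w,R]$. For fixed $\bm$ and $\theta'$, the number $\Delta$ is a polynomial in $t$ of degree $k^2$, and its leading coefficient has no prime factor exceeding $w$. So the conditional probability that $d_3\mid\Delta$ is at most $k^{2\omega(d_3)}(1/d_3+1/T)$. By \eqref{spread}, the whole event has probability at most
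\[
k^{2(\omega(d_1)+\omega(d_2)+\omega(d_3))}\Big(\frac1{(d_1d_2)^{9/10}d_3}+\frac{(\log X)^2}{T\,d_1d_2}\Big).
\]

Each of these two terms factors over primes, so we may reassemble the products. In the first, the three indicators in \eqref{eps} are replaced by $O(\ell^{-9/10})$, $O(\ell^{-9/10})$ and $O(\ell^{-1})$. In the second, they are replaced by $O(\ell^{-1})$, $O(\ell^{-1})$ and $O(1)$. Therefore
\[
1\le\EE\,\Pi\le\prod_{\ell>w}\big(1+O(\ell^{-9/5})\big)+\frac{(\log X)^2}{T}\prod_{\ell\le R}\big(1+O(\ell^{-1})\big).
\]
The first product tends to $1$ as $w\to\infty$. The second term is at most $(\log X)^{O(1)}/T$, which is $o(1)$ if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Take $X=x/2$. By \eqref{Pi}, we have $2Y/(WL)\approx125|\cP_i|$. Expanding the square and applying Lemma \ref{moments}, we get
\[
\sum_{Q_0\in\cP_i}(G(Q_0)-\Gamma)^2\le\sum_{Q_0\in\cF_i}\nu(Q_0)(G(Q_0)-\Gamma)^2\le(\delta_w+o(1))\,|\cP_i|\,\Gamma^2,
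\]
where $\delta_w\to0$ as $w\to\infty$. By the Cauchy--Schwarz inequality, the sum of $G$ over $\cP_i$ is $\approx|\cP_i|\Gamma$. So by Lemma \ref{lift},
\[
S_i\ge T\sum_{Q_0\in\cP_i}G(Q_0)\approx\frac{1.8\eta M}{W}\cdot\frac{0.9X}{M\phi(W)\log X}\cdot\frac{I(f_i)}{L^{k-1}}=\frac{1.62\,\eta X}{125\,W^2L^k}\,I(f_i).
\]
Compare this with \eqref{S0} and use Lemma \ref{maynard}. Since $1.62\cdot390/500>1.26$, we may now fix $w$ so that
\[
S_1+\dots+S_k\ge1.2\,S_0
\]
for all large $X$. Hence the pairs $(\bm,Q)$ with at least two good indices contribute at least $S_0/(5k)$ to $S_0$. It follows that there are a vector $\bm$ and indices $i<j$ such that
\[
\sum_{Q\in\cG}\Xi_\bm(Q)\lambda_\bm(Q)^2\gg\frac{X}{(\log X)^k},
\]
where $\cG$ is the set of $Q\in\cF$ for which both $i$ and $j$ are good.

In what follows, the exponents of $\log X$ are absolute. We have $\Xi_\bm\le(2M)^k$. Lemma \ref{sieve}, with the function $f\otimes f$, the weight $1$ and $\eps_\ell\ll1/\ell$, gives $\sum_{Q\in\cF}\lambda_\bm(Q)^4\ll X(\log X)^{O(1)}$. By Cauchy--Schwarz,
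\[
|\cG|\gg X(\log X)^{-O(1)} .
\]

Put $d=j-i$. For $Q=(a,b,c)\in\cG$, let
\[
n=|Q(v_i;v_j)|,\qquad n_i=Q(v_i)/m_i,\qquad n_j=Q(v_j)/m_j .
\]
Since $aQ(v_i;v_j)=(a+Eib)(a+Ejb)-DE^2ij$ and $|b|\le\eta a$, we have $n\le2X$. By \eqref{gauss},
\begin{equation}\label{product}
E^4(n^2-DE^2d^2)=(Em_i)(Em_j)(En_i)(En_j),
\end{equation}
and each of the four factors on the right is one less than a prime.

The form $Q$ is determined by $Q(v_i;v_j)$ and $Q(v_i)$, so each $n$ arises from at most $2\tau(n^2-DE^2d^2)$ elements of $\cG$. Delmer \cite{Delmer} proved that $\sum_{n\le x}\tau(|F(n)|)^2\ll_F x(\log x)^3$ for every irreducible nonlinear $F\in\ZZ[n]$. Another application of Cauchy--Schwarz therefore gives $\gg X(\log X)^{-O(1)}$ distinct positive values of $n$.

It remains to make the four primes distinct. The primes $Em_i+1$ and $Em_j+1$ are distinct and lie between $\log x$ and $\sqrt X$, while the other two exceed $\sqrt X$. Suppose that $n_i=n_j=y$. Then \eqref{product} gives
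\[
(n/y)^2=m_im_j+DE^2d^2/y^2 .
\]
Different values of $y$ thus give different fractions $n/y$, each within $O(y^{-2})$ of $\sqrt{m_im_j}$. Distinct fractions with denominators in $[z,2z]$ differ by at least $1/(4z^2)$. So each such range contains $O(1)$ values of $y$, and we need to discard only $O(\log X)$ values of $n$.
\end{proof}

\textbf{Remarks.} We have not tried to minimize $k$, $H$ or $C$, and the true power of $\log x$ in $V_P(x)$ remains unknown. Our argument also leaves open whether some fixed multiple of $n^2+1$ is a totient infinitely often. Although $H$ is a square, we cannot arrange that $\sqrt H$ divides $n$ in our solutions of $\phi(m)=n^2+H$.

\end{document}
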